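\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\zb}{\bar z}
\newcommand{\ep}{\epsilon}
\newcommand{\epb}{\bar\epsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}

\title{Carrollian ABJM: Interacting Limits and Their Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The Carroll limit of the ABJM theory is a candidate hologram for M-theory in flat space. The limit constructed so far has an infinite-dimensional super-BMS$_4$ symmetry, but it loses the Yukawa couplings, the potential and the spatial gradients of the matter fields. We show that it is the simplest member of a family of limits at fixed rank and level, in which the scalars along a subspace $W$ of matrices are magnetic and the others are electric. The limit exists precisely when $W$ can be diagonalised by a gauge transformation. For generic $W$ it keeps gradient, Yukawa and sextic terms and has modes of non-zero frequency. Every member is invariant under supertranslations, superrotations and twelve arbitrary functions' worth of supersymmetries. These generate an explicit abelian extension of the $\mathcal N=6$ super-BMS$_4$ algebra, and the extension vanishes for holomorphic supersymmetry parameters. For the known limit, $W=0$, we determine all linear point symmetries. They consist of spatial diffeomorphisms and a $\mathfrak u(4,4|8)$ current algebra, and they close off shell in first-order form. We also show that no finite set of auxiliary fields makes the $\mathcal N=6$ algebra close off shell on the covariant time derivative.}

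\begin{document}
\maketitle

\section{Introduction}

Holography in asymptotically flat spacetimes still lacks an example as explicit as those of AdS/CFT \cite{Maldacena}. In the Carrollian approach, the dual of 4d gravity is a 3d field theory on null infinity whose conformal symmetries form the BMS$_4$ algebra \cite{Duval,Donnay,BBBD,Ruzziconi}. A large AdS radius corresponds to a small speed of light $c$ on the boundary, so it is natural to look for such a theory in the $c\to0$ limit of the ABJM model \cite{ABJM}. This limit was studied for correlators in \cite{LRY} and for bosonic Chern-Simons-matter actions in \cite{BLMM}.

Bagchi, Lipstein, Mondal and Zhang \cite{BLMZ} recently took the limit of the full ABJM action. They showed that it is invariant under an infinite-dimensional $\mathcal N=6$ super-BMS$_4$ algebra of the type proposed in \cite{BGN}. In their limit the Yukawa couplings, the potential and the spatial gradients of the matter fields all disappear, and every solution is at most linear in time in temporal gauge. The algebra closes on shell, and off-shell closure was left as an open problem.

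In this paper we strengthen their result in three ways.
\begin{itemize}
\item \emph{Interacting limits.} The scaling of \cite{BLMZ} treats all matrix entries alike. We instead allow any splitting of the scalars into electric and magnetic components that respects the R-symmetry, and determine which splittings have a limit at fixed $N$ and $k$. The resulting actions \eqref{LW} include that of \cite{BLMZ}, and generically keep gradient, Yukawa and sextic terms.
\item \emph{Their symmetry.} All the supertranslations, superrotations and supersymmetries of \cite{BLMZ} extend to every one of these theories. We compute their algebra exactly, see \eqref{mainalg}.
\item \emph{The electric theory.} For the action of \cite{BLMZ} we find all linear point symmetries. They depend on $130$ bosonic and $128$ fermionic functions of space, compared with one and twelve for super-BMS, and they close off shell. We also prove that off-shell closure in the stronger, geometric sense is impossible with finitely many auxiliary fields.
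\end{itemize}
All of our results are classical, as are the symmetry results of \cite{BLMZ}.

We use the Hamiltonian approach to Carroll limits of Henneaux and Salgado-Rebolledo \cite{HSR}, which has also been applied to supergravity \cite{Henneaux}. Electric and magnetic scalars are described in \cite{HSR,deBoer}, and bosonic models that couple the two were built in 2d in \cite{HVZ}. A bosonic magnetic Chern-Simons-matter action, with doubled gauge fields, appears in \cite{BLMM}. Supersymmetric magnetic models have been constructed in \cite{Zheng,Bulunur,Ergec,BFR}, and \cite{BFR} points out the difficulty of adding interactions to its hypermultiplet. For us the word magnetic refers only to the scalars; our supercharges do not square to spatial translations. The separation of ABJM fields into slow diagonal and fast off-diagonal modes is familiar from \cite{BT,KSS}, but to our knowledge it has not been used to define a Carroll limit. The closest precedent for our third result is the analysis of a free electric scalar by Bekaert, Campoleoni and Pekar \cite{BCP}.

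Section \ref{sec:review} recalls the super-BMS algebra and puts ABJM in canonical form. We construct the limits in section \ref{sec:limits} and derive their symmetries in section \ref{sec:symmetry}. Section \ref{sec:electric} treats the electric theory, and section \ref{sec:discussion} concludes. One identity is proved in Appendix \ref{app:identity}.

\section{Super-BMS Symmetry and Relativistic ABJM}\label{sec:review}

We write $z=x^1+\ii x^2$, $\p=\p_z$ and $\pb=\p_{\zb}$. An integral without a measure is over a region of the plane, which may be punctured to allow Laurent modes. Fields are taken to have compact support when we integrate by parts.

\subsection{The extended super-BMS algebra}

A conformal vector field $v=v^z(z)\p+\text{c.c.}$ acts on a function $g$ of weights $(h,\bar h)$ by
\begin{equation}\label{weights}
v\cdot g=v^i\p_ig+(h\,\p v^z+\bar h\,\pb v^{\zb})\,g .
\end{equation}
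The extended $\mathcal N=6$ super-BMS$_4$ algebra has superrotations $L[v]$, supertranslations $M[f]$ and supercharges $Q[\ep]$. Here $f(z,\zb)$ is real with weights $(-\frac12,-\frac12)$. The $\ep^I(z,\zb)$, $I=1,\dots,6$, are commuting complex functions with weights $(-\frac12,0)$. Apart from those of the $\mathfrak{so}(6)$ R-symmetry, which rotates $\ep^I$, the non-zero brackets are
\begin{equation}\label{sbms}
\begin{gathered}
\{L[v],L[v']\}=L[[v,v']],\qquad \{L[v],M[f]\}=M[v\cdot f],\qquad \{L[v],Q[\ep]\}=Q[v\cdot\ep],\\
\{Q[\ep],Q[\ep]\}=2M[f_\ep],\qquad f_\ep=2\,\epb^I\ep^I .
\end{gathered}
\end{equation}
Brackets of different supercharges follow by polarisation. Expanding the parameters in monomials gives the generators $L_n,\bar L_n,M_{r,s},G^{Ia}_{r,s}$ of \cite{BLMZ}, up to normalisation. Holomorphic $\ep^I$ define a subalgebra of the type found in supergravity \cite{AGS,FSTZ}. The 24 global supercharges have $\ep^I=\ep_0^I+\ep_1^Iz$.

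\subsection{ABJM in canonical form}

An element of the gauge algebra $\mathfrak g$ is a pair $(\lambda,\hat\lambda)$ of Hermitian $N\times N$ matrices, which we abbreviate to $\lambda$. We define
\begin{equation}
\lambda\cdot X=\ii(\lambda X-X\hat\lambda),\qquad (\lambda,\mu)=\Tr\lambda\mu-\Tr\hat\lambda\hat\mu,\qquad D_\mu=\p_\mu+A_\mu\cdot{} .
\end{equation}
The bifundamental matter consists of four scalars $X$ and four two-component fermions $\psi$. The product $\ip{U}{U'}=\Tr U^\dagger U'$ includes a sum over flavour and spinor indices, and $|U|^2=\ip UU$. The factor $k/2\pi$ in front of the action is held fixed and suppressed. With $P$ the momentum of $X$, the ABJM action \cite{ABJM,BLS} is\footnote{We orient time and space so that the fermion kinetic term and the supercharge \eqref{Sigma} take the forms shown. This affects only the sign $\sigma=\pm1$ of the Chern-Simons term, whose value we will not need.}
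\begin{align}
S&=\int dx^0\Big[\int\Big(2\re\ip{P}{\p_0X}+\ii\ip{\psi}{\p_0\psi}-\frac\sigma2\varepsilon^{ij}(A_i,\p_0A_j)-\cH\Big)+\cG[A_0]\Big],\label{Srel}\\
\cH&=|P|^2+|D_iX|^2+\mathcal T(\psi,D_i\psi)+\cY(X,\psi)+V(X),\\
\cG[\lambda]&=\int\Big(\sigma(\lambda,F_{12})+2\re\ip{P}{\lambda\cdot X}+\ii\ip{\psi}{\lambda\cdot\psi}\Big).\label{Gauss}
\end{align}
Here $\mathcal T$ is the spatial part of the Dirac term, $\cY\sim\psi^2X^2$ is the Yukawa term and $V$ is the sextic potential. The supersymmetry variation of $\psi$ also contains cubic polynomials $\Upsilon^I(X)$, called $N^{IA}$ in \cite{BLS,BLMZ}. We need only the following published facts \cite{ABJM,BLS,BL}.
\begin{enumerate}
\item[(i)] $V\geq0$, and $V(X)=0$ exactly when a gauge transformation makes all four matrices $X$ diagonal.
\item[(ii)] $\cY$ and $\Upsilon^I$ vanish when all their arguments are diagonal.
\item[(iii)] The action has twelve constant supersymmetries, with $\delta\psi=\Gamma^I\gamma^\mu\ep^ID_\mu X+\Upsilon^I\ep^I$ for Majorana spinors $\ep^I$. They close on shell on covariant translations and gauge transformations.
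\end{enumerate}
The $4\times4$ flavour matrices obey $\Gamma^{I\dagger}\Gamma^J=\delta^{IJ}+\Gamma^{IJ}$, where $\Gamma^{IJ}=-\Gamma^{JI}$ is anti-Hermitian.

\subsection{Supercharges}

In the eigenbasis of $\gamma^0$ a Majorana spinor has components $(\ep^I,\epb^I)$, and $\psi=(\psi_+,\psi_-)$. Set $e=\ep^I\Gamma^I$ and $\tilde e=\epb^I\Gamma^I$. For arbitrary functions $\ep$ and $f$ of space, define the gauge-invariant functionals
\begin{equation}\label{relcharges}
Q_{\rm rel}[\ep]=\int\big(\ip{\psi}{\Sigma}+\text{c.c.}\big),\qquad M_{\rm rel}[f]=\int f\,\big(\cH-\p\pb|X|^2\big),
\end{equation}
where
\begin{equation}\label{Sigma}
\begin{aligned}
\Sigma_+&=2\tilde eD_{\zb}X+(\pb\tilde e)X+\ii eP+\ep^I\Upsilon^I(X),\\
\Sigma_-&=2eD_zX+(\p e)X-\ii\tilde eP+\epb^I\Upsilon^I(X).
\end{aligned}
\end{equation}
For constant $\ep$, $\Sigma$ is the variation $\delta\psi$ in (iii), so $Q_{\rm rel}$ is the Noether supercharge. For general parameters these functionals are not conserved in the relativistic theory.

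Let $\Sigma^\p(X)$ denote the first two terms in each line of \eqref{Sigma}. Appendix \ref{app:identity} shows that
\begin{equation}\label{bog}
\int|\Sigma^\p(X)|^2=\int\Big(f_\ep\big(|D_iX|^2-\p\pb|X|^2\big)+\sigma(\Lambda(X),F_{12})\Big)+Z[\ep;X].
\end{equation}
Here $\Lambda(X)\in\mathfrak g$ and $Z$ are defined by
\begin{align}
\sigma(\Lambda(X),\lambda)&=2\ii\,\epb^I\ep^J\ip{X}{\Gamma^{IJ}\lambda\cdot X}\quad\text{for all }\lambda\in\mathfrak g,\label{Lambda}\\
Z[\ep;X]&=\int\Big(2|\pb\ep|^2|X|^2-4\re\big(\epb^I\,\pb\ep^J\,j_z^{IJ}\big)\Big),\qquad j_i^{IJ}=2\re\ip{X}{\Gamma^{IJ}D_iX}.\label{Z}
\end{align}

We absorb a factor of $\ii$ in the Poisson bracket of two odd quantities, so that $\{\psi,\psi^\dagger\}$ is a delta function. By Noether's theorem, fact (iii) says that for constant $\ep$
\begin{equation}\label{relalg}
\tfrac12\{Q_{\rm rel},Q_{\rm rel}\}=M_{\rm rel}[f_\ep]+u^i\mathcal P_i+\cG[\Lambda(X)],\qquad
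\{Q_{\rm rel},M_{\rm rel}[1]\}=\cG[\Theta(\psi,X)].
\end{equation}
The momentum is $\mathcal P_i=\int(2\re\ip{P}{D_iX}+\ii\ip{\psi}{D_i\psi})$, and $u^z=2\ii\,\ep^I\ep^I$. Topological charges \cite{Low} vanish for compactly supported fields. The density in $\cG$ has dimension two, so gauge covariance and dimensional analysis make its coefficient quadratic in $X$ in the first relation, and bilinear in $\psi$ and $X$ in the second. To see that the first coefficient is \eqref{Lambda}, set $P=\psi=0$ and compare the terms quadratic in $X$ with \eqref{bog}. The form of $\Theta$ will not matter.

\section{Carroll Limits of ABJM}\label{sec:limits}

\subsection{Electric and magnetic scalars}

A subspace of scalar components that is invariant under the $SU(4)$ R-symmetry has the form $\mathbb C^4\otimes W$, where $W$ is a complex subspace of the $N\times N$ matrices. Let $\mathfrak k\subset\mathfrak g$ be the subalgebra that preserves $W$, and hence also $W^\perp$. Choose a linear complement $\mathfrak p$ of $\mathfrak k$. We set $x^0=ct$, leave $A_i$ and $\psi$ unscaled, and write
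\begin{equation}\label{scaling}
X=c^{-1/2}\phi+c^{1/2}\chi,\qquad P=c^{1/2}\Pi+c^{-1/2}p,\qquad A_0=c^{-1}A_t+B .
\end{equation}
The magnetic fields $\phi,\Pi$ take values in $W$ and the electric fields $\chi,p$ in $W^\perp$, while $A_t\in\mathfrak k$ and $B\in\mathfrak p$. This change of variables is canonical, so Poisson brackets do not depend on $c$. For $W=0$ it is the scaling of \cite{BLMZ}.

The Hamiltonian density for evolution in $t$ and the Gauss law become
\begin{align}
c\,\cH&=|p|^2+c^2|\Pi|^2+|D_i(\phi+c\chi)|^2+c\,\mathcal T+\cY(\phi+c\chi,\psi)+c^{-2}V(\phi+c\chi),\label{cH}\\
\cG[\lambda]&=c^{-1}\cC[\lambda]+\cG_0[\lambda]+O(c),\qquad \cC[\lambda]=\int2\re\ip{p}{\lambda\cdot\phi}.\label{cG}
\end{align}
Here $\cG_0$ is \eqref{Gauss} with $\ip{P}{\lambda\cdot X}$ replaced by $\ip{\Pi}{\lambda\cdot\phi}+\ip{p}{\lambda\cdot\chi}$. Since $\cC$ vanishes on $\mathfrak k$, the term $c\,\cG[A_0]$ in the action tends to $\cG_0[A_t]+\cC[B]$.

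\subsection{Which splittings have a limit?}

\emph{The action has a finite limit as $c\to0$ if and only if a constant gauge transformation makes every matrix in $W$ diagonal.}

Only the last term of \eqref{cH} can diverge. If $W$ is diagonal, then $V(\phi)=0$ by (i). The first derivative of $V$ also vanishes there because $V\ge0$. The last term therefore tends to
\begin{equation}
V_2(\phi,\chi)=\tfrac12\,\p_s^2V(\phi+s\chi)\big|_{s=0}.
\end{equation}

Conversely, finiteness requires $V=0$ on $\mathbb C^4\otimes W$. By (i), any three elements of $W$ can then be diagonalised together, so
\begin{equation}\label{triple}
U_1U_2^\dagger U_3=U_3U_2^\dagger U_1\qquad\text{for all }U_1,U_2,U_3\in W .
\end{equation}
Using this identity and then its adjoint gives
$U_1^\dagger U_2U_3^\dagger U_4=U_1^\dagger U_4U_3^\dagger U_2=U_3^\dagger U_4U_1^\dagger U_2$.
The matrices $U_1^\dagger U_2$ thus form a commuting family closed under adjoints, and have a common orthonormal eigenbasis $n_a$. It follows that the spaces $Wn_a$ are mutually orthogonal. Applying \eqref{triple} with $U_3=U_2$ to $n_a$ gives
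\begin{equation}
|U_2n_a|^2\,U_1n_a=\ip{U_2n_a}{U_1n_a}\,U_2n_a ,
\end{equation}
so each $Wn_a$ is at most one-dimensional. Choose an orthonormal basis $n'_a$ with $Wn_a\subset\mathbb Cn'_a$. With respect to the two bases, every element of $W$ is diagonal.

\subsection{The Carrollian action}

From now on $W$ is any subspace of the diagonal matrices. The limiting theory has the constraints $\cG_0[\lambda]$, $\lambda\in\mathfrak k$, and $\cC[\lambda]$, $\lambda\in\mathfrak g$. Its Hamiltonian density is
\begin{equation}\label{H0}
\cH_0=|p|^2+|D_i\phi|^2+\cY(\phi,\psi)+V_2(\phi,\chi).
\end{equation}
Eliminating $p$ gives the polynomial Lagrangian
\begin{equation}\label{LW}
\begin{aligned}
\cL_W={}&\cL_{\rm CS}(A_t,A_i)+\big|D_t\chi+(B\cdot\phi)_\perp\big|^2+\ii\ip{\psi}{D_t\psi}\\
&+2\re\ip{\Pi}{D_t\phi}-|D_i\phi|^2-\cY(\phi,\psi)-V_2(\phi,\chi),
\end{aligned}
\end{equation}
where $\perp$ projects on $W^\perp$. For $W=0$ we have $\mathfrak k=\mathfrak g$ and $\phi=0$, and \eqref{LW} is the action of \cite{BLMZ}. For general $W$, the second line supplies a gradient term and vertices of the types $A^2\phi^2$, $\psi^2\phi^2$ and $\chi^2\phi^4$. The gauge algebra is contracted to $\mathfrak k\ltimes\mathfrak g/\mathfrak k$. Its abelian part is generated by $\cC$ and shifts $\chi$ by $(\lambda\cdot\phi)_\perp$.

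\subsection{Oscillating solutions}

In the gauge $A_t=0$, the field $\phi=\operatorname{diag}(\phi_1,\dots,\phi_N)$, with $\phi_a\in\mathbb C^4$, depends only on space. For $a<b$, the entries $\alpha_i=((A_i)_{ab},(\hat A_i)_{ab})^{\rm T}$ enter \eqref{LW} through
\begin{equation}
-\sigma\varepsilon^{ij}\re\big(\alpha_i^\dagger\tau_3\p_t\alpha_j\big)-\alpha_i^\dagger\mathsf M\,\alpha_i,\qquad
\mathsf M=\begin{pmatrix}|\phi_a|^2+|\phi_b|^2&-2\ip{\phi_b}{\phi_a}\\-2\ip{\phi_a}{\phi_b}&|\phi_a|^2+|\phi_b|^2\end{pmatrix},
\end{equation}
where $\tau_{1,2,3}$ are Pauli matrices. The equation of motion $\sigma\varepsilon^{ij}\p_t\alpha_j=-\tau_3\mathsf M\alpha_i$ implies
\begin{equation}\label{mass}
\p_t^2\alpha_i=-m_{ab}^2\,\alpha_i,\qquad m_{ab}^2=\big(|\phi_a|^2+|\phi_b|^2\big)^2-4|\ip{\phi_a}{\phi_b}|^2 .
\end{equation}
This is the known mass on the ABJM moduli space \cite{BT,CHH}, which here becomes a position-dependent frequency. The terms $\cY$ and $V_2$ are the mass terms of the fermions and scalars in the same multiplet, so they are non-zero whenever some $m_{ab}$ is.

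The oscillation is visible in gauge-invariant quantities. Take $N=2$ and $W=\mathbb C\operatorname{diag}(1,0)$. Let $\phi$ be constant with $m=|\phi|^2$, and let $\rho$ be a real constant. Then
\begin{equation}
A_1=\rho\cos(mt)\,\tau_1,\qquad A_2=-\sigma\rho\sin(mt)\,\tau_1,\qquad \Pi=-\rho^2t\,\phi,
\end{equation}
with $\hat A_i$ and all other fields zero, is an exact solution. The constraints hold because $F_{12}=0$, $p=0$ and $\Pi$ is a real multiple of $\phi$. On this solution
\begin{equation}
|D_1\phi|^2-|D_2\phi|^2=m\rho^2\cos(2mt).
\end{equation}
For $W=0$, by contrast, the equations $D_t^2\chi=D_t\psi=F_{ti}=0$ make every gauge-invariant local polynomial in the fields a polynomial in $t$.

\section{Infinite Superconformal Symmetry of the Interacting Theories}\label{sec:symmetry}

\subsection{The charges and their algebra}

By (ii), $\Upsilon^I(\phi)=0$. Hence $c^{1/2}Q_{\rm rel}$ and $cM_{\rm rel}$ have the finite limits
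\begin{equation}\label{charges}
Q[\ep]=\int\big(\ip{\psi}{\Sigma^\p(\phi)+\Sigma^0}+\text{c.c.}\big),\qquad M[f]=\int f\,\big(\cH_0-\p\pb|\phi|^2\big),
\end{equation}
where
\begin{equation}
\Sigma^0_+=\ii ep+\ep^I\Upsilon^I_1,\qquad\Sigma^0_-=-\ii\tilde ep+\epb^I\Upsilon^I_1,\qquad\Upsilon^I_1=\p_s\Upsilon^I(\phi+s\chi)\big|_{s=0}.
\end{equation}
The Hamiltonian is $H=M[1]$. We write $Z[\ep]=Z[\ep;\phi]$, and define the superrotations $L[v]$ in \eqref{L} below.

\emph{For every diagonal $W$ and all $f$, $\ep$ and $v$, the charges $M[f]$, $Q[\ep]$, $L[v]$ and $Z[\ep]$ generate symmetries of \eqref{LW}. Up to constraints, that is up to gauge transformations, they obey \eqref{sbms} with the last relation replaced by}
\begin{equation}\label{mainalg}
\{Q[\ep],Q[\ep]\}=2M[f_\ep]+2Z[\ep].
\end{equation}
\emph{The $Z[\ep]$ span an abelian ideal that commutes with all $M$ and $Q$.}

From \eqref{Z}, $Z[\ep]$ vanishes when $W=0$, which recovers the result of \cite{BLMZ}. It also vanishes for every $W$ when $\pb\ep=0$. The holomorphic super-BMS algebra, which contains all supertranslations, all superrotations and the 24 global supercharges, is therefore realised without deformation.

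For $W\ne0$ the extension cannot be absorbed by redefining $M[f]$. Indeed, $\ep=(\exp(\ii\theta),0,\dots,0)$ has $f_\ep=2$ for every real function $\theta$, whereas $Z[\ep]=2\int|\pb\theta|^2|\phi|^2$ depends on $\theta$.

To prove the result we use the standard criterion for first-order actions. A local functional $F$ generates a symmetry if $\p_tF+\{F,H\}$ and the brackets of $F$ with the constraints are combinations of constraints. The variation of the action is then a total derivative plus constraint terms, and the latter are cancelled by varying $A_t$ and $B$.

The functionals \eqref{relcharges} commute with $\cG[\lambda]$ for all $c$, so by \eqref{cG} their limits $Q$ and $M$ commute with the limiting constraints. So does $Z$, which is $\mathfrak k$-invariant and contains neither $\chi$ nor $\Pi$. The R-symmetry is manifest. It remains to compute the brackets among the charges, which include the conservation laws.

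\subsection{Supersymmetries and supertranslations}

\paragraph{Constant parameters.}
Let $\mathfrak t\subset\mathfrak k$ consist of the pairs $(d,d)$ with $d$ real and diagonal. These annihilate $\phi$. For $X=\phi$, the right side of \eqref{Lambda} depends only on the diagonal entries of $\lambda-\hat\lambda$. Therefore $\Lambda(\phi)\in\mathfrak t$ and $\cC[\Lambda(\phi)]=0$. With $\Lambda_1=\p_s\Lambda(\phi+s\chi)|_{s=0}$, equation \eqref{cG} gives
\begin{equation}
c\,\cG[\Lambda(X)]\to\cG_0[\Lambda(\phi)]+\cC[\Lambda_1],\qquad c^{3/2}\cG[\Theta(\psi,X)]\to\cC[\Theta(\psi,\phi)].
\end{equation}
Also $c\,\mathcal P_i\to\int2\re\ip{p}{D_i\phi}=\cC[A_i]$, since $p$ is orthogonal to $\p_i\phi$. The limit of \eqref{relalg} is then
\begin{align}
\tfrac12\{Q[\ep],Q[\ep]\}&=M[f_\ep]+Z[\ep]+\cG_0[\Lambda(\phi)]+\cC[u^iA_i+\Lambda_1],\label{QQ}\\
\{Q[\ep],M[f]\}&=\cC[f\,\Theta(\psi,\phi)],\label{QM}
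\end{align}
for constant $\ep$ and $f$, in which case $Z=0$.

We now show that both relations hold for arbitrary $\ep$ and $f$, with $u$, $\Lambda$ and $\Theta$ evaluated at $\ep(z,\zb)$. Call a density \emph{algebraic} if it is a polynomial in the undifferentiated fields and parameters, with no field-independent term. Suppose that its integral vanishes for all fields whenever the parameters are constant. Its Euler-Lagrange derivatives are its ordinary partial derivatives, so the polynomial is zero, and it remains zero for non-constant parameters. It is therefore enough to show that the two sides of each relation differ by the integral of an algebraic density.

\paragraph{Decoupling of the diagonal fields.}
We need two properties.
\begin{enumerate}
\item[(a)] \emph{$\Upsilon_1^I$ is off-diagonal, and $\cY(\phi,\psi)$ does not contain the diagonal entries of $\psi$.} Under $\mathfrak t$, diagonal entries are neutral and off-diagonal entries are charged. Since $\mathfrak t$ fixes $\phi$, neither the linear map $\chi\mapsto\Upsilon_1^I$ nor the quadratic form $\cY(\phi,\cdot)$ mixes the two. Their purely diagonal parts vanish by (ii).
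\item[(b)] \emph{The field $\phi$ and the diagonal part $(D_i\phi)_{\rm d}$ Poisson commute with each other and with $Q$ and $M$.} None of these quantities contains $\Pi$. The gauge field enters $(D_i\phi)_{\rm d}$ only through the diagonal entries of $A_i-\hat A_i$, that is through $(\lambda,A_i)$ with $\lambda\in\mathfrak t$. In the Chern-Simons bracket these generate shifts of $A_j$ along $\mathfrak t$. All the quantities in question depend on $A_j$ only through $A_j\cdot\phi$, which such shifts leave unchanged.
\end{enumerate}

\paragraph{Two supercharges.}
The bracket of the fermions contributes $\int|\Sigma^\p(\phi)+\Sigma^0|^2$ to the left side of \eqref{QQ}. The brackets of the bosons differentiate $\Sigma^\p+\Sigma^0$ with respect to $\chi$, $p$ or $A_i$. This removes the terms with spatial derivatives, which contain only $\phi$ and $\ep$, so these contributions are algebraic. The term $|\Sigma^0|^2$ is also algebraic.

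The derivative terms of $\Sigma^\p(\phi)$ lie in $W$, while $\Sigma^0$ lies in $W^\perp$ by (a). Hence the cross term is algebraic too. This leaves $\int|\Sigma^\p(\phi)|^2$. By \eqref{bog}, it accounts for every term on the right side of \eqref{QQ} that contains a derivative: the gradient terms of $M[f_\ep]$, the field strength term of $\cG_0[\Lambda(\phi)]$, and $Z[\ep]$. This proves \eqref{QQ}, and hence \eqref{mainalg}.

\paragraph{The other brackets.}
Write $\cH_0=|(D_i\phi)_{\rm d}|^2+\cH'$, where $\cH'$ is algebraic. By (b), we may replace $M[f]$ by $\int f\cH'$ in its brackets with $Q$ and $M$. The derivative terms of $Q$ contain only $\phi$ and diagonal fermions, so they commute with $\cH'$ by (a). Thus $\{Q[\ep],M[f]\}$ has an algebraic density, which proves \eqref{QM}.

In the same way, $\{M[f],M[f']\}$ is the integral of $ff'$ times a density independent of $f$ and $f'$. It is also antisymmetric in $f$ and $f'$, so it vanishes. Finally, $Z$ is built from $\phi$ and $(D_i\phi)_{\rm d}$, so by (b) it commutes with $Q$, $M$ and $Z$. In particular, $Q$, $M$ and $Z$ are conserved.

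\subsection{Superrotations}

Let $v$ act on $A_i$ as on a one-form, and on the matter fields by \eqref{weights} with the weights
\begin{equation}
\phi,\chi:\ (\tfrac14,\tfrac14),\qquad\Pi,p:\ (\tfrac34,\tfrac34),\qquad\psi_+:\ (\tfrac14,\tfrac34),\qquad\psi_-:\ (\tfrac34,\tfrac14).
\end{equation}
The kinetic terms and the constraint densities have weights $(1,1)$. The transformation is therefore canonical and preserves the constraints. Its generator $\ell[v]$, defined by $\delta F=\{F,\ell[v]\}$, obeys $\{\ell[v],\ell[v']\}=\ell[[v,v']]$.

If the parameters are transformed as well, every term in the densities of $M[f]$, $Q[\ep]$ and $Z[\ep]$ has total weights $(1,1)$. We only have to check the inhomogeneous terms produced by derivatives. Those proportional to $\p^2v^z$ have the coefficients
\begin{equation}
\begin{aligned}
2eD_z\phi+(\p e)\phi:&\quad \tfrac12e\phi-\tfrac12e\phi=0,\\
|D_i\phi|^2-\p\pb|\phi|^2:&\quad \tfrac12\pb|\phi|^2-\tfrac12\pb|\phi|^2=0,\\
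j_z^{IJ}:&\quad \tfrac14\ip{\phi}{\Gamma^{IJ}\phi}-\tfrac14\ip{\phi}{\Gamma^{IJ}\phi}=0 .
\end{aligned}
\end{equation}
The antiholomorphic terms cancel in the same way, and $\pb\ep$ is covariant because $\ep$ has $\bar h=0$. The three functionals are thus invariant under the joint transformation of fields and parameters. This gives
\begin{equation}\label{ell}
\{\ell[v],M[f]\}=M[v\cdot f],\qquad\{\ell[v],Q[\ep]\}=Q[v\cdot\ep],\qquad\{\ell[v],Z[\ep]\}=\p_sZ[\ep+s\,v\cdot\ep]\big|_{s=0}.
\end{equation}
With $\vartheta=\frac12\p_iv^i$, the first relation gives $\{\ell[v],H\}=-M[\vartheta]$. Therefore
\begin{equation}\label{L}
L[v]=\ell[v]+t\,M[\vartheta]
\end{equation}
is conserved. It corresponds to the superrotation $v^i\p_i+t\vartheta\p_t$. Since $M$ commutes with $M$, $Q$ and $Z$ up to constraints, $L[v]$ also obeys \eqref{ell} up to constraints. The identity $v\cdot\vartheta'-v'\cdot\vartheta=\frac12\p_i[v,v']^i$ gives $\{L[v],L[v']\}=L[[v,v']]$. This completes the proof.

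\subsection{A classical limit that keeps every vertex}\label{sec:allvertices}

If the action may also be rescaled, the same method gives a theory with all the ABJM vertices and the undeformed algebra \eqref{sbms}. Set $x^0=ct$ and
\begin{equation}
X\to c^{-1/2}X,\qquad P\to c^{-3/2}P,\qquad\psi\to c^{-1}\psi,\qquad A_\mu\to c^{-1}A_\mu .
\end{equation}
Then $c^2S$ is the ABJM action with $\p_i$ replaced by $c\,\p_i$. Its limit is a copy of the dimensional reduction of ABJM at each point of space, with $A_i$ a field in the adjoint representation.

Define $Q[\ep]$ and $M[f]$ by deleting spatial derivatives in \eqref{relcharges}. The derivative-free parts of \eqref{relalg} hold by themselves. They are algebraic, so they hold for arbitrary parameters. The momentum $\mathcal P_i$ reduces to the constraint $\cG[A_i]$, because $(A_i,\ii[A_1,A_2])=0$. The argument for superrotations goes through with no inhomogeneous terms. We obtain \eqref{sbms} up to gauge transformations. This limit is only classical, since the factor $c^{-2}$ cannot be absorbed in an integer level $k$.

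\section{Enlarged Symmetry of the Electric Theory}\label{sec:electric}

We now set $W=0$, so that the action is that of \cite{BLMZ}, and write $X,P$ for $\chi,p$.

\subsection{All linear point symmetries}

Collect the matter fields in a supervector with $8|8$ bifundamental components:
\begin{equation}
\Phi=\begin{pmatrix}X-tP\\P\\\psi\end{pmatrix},\qquad
\eta=\begin{pmatrix}0&\ii\,\mathbf 1_4&0\\-\ii\,\mathbf 1_4&0&0\\0&0&\mathbf 1_8\end{pmatrix}.
\end{equation}
The supermatrices $\mu$ with $\mu^\dagger\eta+\eta\mu=0$ form $\mathfrak u(4,4|8)$. Since
\begin{equation}
2\re\ip{P}{D_tX}-|P|^2=2\re\ip{P}{D_t(X-tP)}+\p_t\big(t|P|^2\big),
\end{equation}
the first-order Lagrangian is, up to a total derivative,
\begin{equation}\label{LPhi}
\cL=\cL_{\rm CS}+\re\,\ii\ip{\Phi}{\eta D_t\Phi}.
\end{equation}
By a linear point transformation we mean one that moves spacetime points and mixes the matter fields linearly and gauge covariantly:
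\begin{equation}\label{point}
\delta A=\pounds_\zeta A,\qquad\delta\Phi=\zeta^\nu\p_\nu\Phi+\big(\tfrac12\p_i\zeta^i+\mu\big)\Phi .
\end{equation}
Here $\zeta(t,x)$ is any vector field and $\mu(t,x)$ is any complex $8|8$ supermatrix.

\emph{The transformation \eqref{point} is a symmetry if and only if $\p_t\zeta^i=0$, $\p_t\mu=0$ and $\mu\in\mathfrak u(4,4|8)$.}

To see this, note that the Chern-Simons term changes by a total derivative. With $\hat\mu=\frac12\p_i\zeta^i+\mu$,
\begin{equation}
\delta(D_t\Phi)=(\zeta^\nu\p_\nu+\hat\mu)D_t\Phi+(\p_t\zeta^\nu)D_\nu\Phi+(\p_t\hat\mu)\Phi .
\end{equation}
Dropping total derivatives, we find
\begin{equation}
\delta\cL=\re\,\ii\Big(\p_t\zeta^i\ip{\Phi}{\eta D_i\Phi}+\ip{\Phi}{(\mu^\dagger\eta+\eta\mu)D_t\Phi}+\ip{\Phi}{\eta\,(\p_t\hat\mu)\Phi}\Big).
\end{equation}
The stated conditions make this vanish. Conversely, suppose that it is a total derivative. Varying $A_i$ gives $\p_t\zeta^i=0$, and varying $A_t$ gives $\mu^\dagger\eta+\eta\mu=0$. What remains is the algebraic Hermitian form $\ii\eta\,\p_t\mu$, which must then be zero.

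The component $\zeta^t$ is unconstrained. It acts as a gauge transformation plus terms proportional to $D_t\Phi$ and $F_{ti}$, which vanish on shell, so we discard it. The remaining transformations form the semidirect sum
\begin{equation}\label{big}
\mathfrak{diff}(\mathbb R^2)\ltimes C^\infty\big(\mathbb R^2,\mathfrak u(4,4|8)\big),
\end{equation}
with $2+128$ bosonic and $128$ fermionic real functions. They are Lie derivatives and matrix multiplications, so they close without use of the equations of motion. For a single free scalar, the analogous algebra with $\mathfrak u(1,1)\cong\mathfrak{gl}(2,\mathbb R)$ was found in \cite{BCP}. We see that it survives the Chern-Simons coupling and combines with supersymmetry.

The super-BMS algebra sits inside \eqref{big}. For $W=0$, the charges $M[f]$ and $Q[\ep]$ are algebraic Hermitian forms in $P$ and $\psi$, so they belong to the current algebra. The superrotation $L[v]$ has $\zeta=v$ and
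\begin{equation}
\mu=\tfrac12\operatorname{diag}\big(-\vartheta,\ \vartheta,\ -\ii\operatorname{Im}\p v^z,\ \ii\operatorname{Im}\p v^z\big)
\end{equation}
on $(X-tP,P,\psi_+,\psi_-)$. Omitting the last two entries and allowing any vector field $v$ gives the generalised BMS algebra \cite{CL}. Taking $\vartheta$ to be an independent function gives the Weyl BMS algebra \cite{FOPS}. The R-symmetry parameters may also depend arbitrarily on position.

\subsection{Can the algebra close off shell on $D_t$?}

Adding the auxiliary field $P$ has thus produced an off-shell realisation of super-BMS. In it, a supertranslation acts as $\delta X=fP$ and leaves the other fields fixed, which agrees with $fD_t$ only on shell. A superspace formulation would require closure on $D_t$ itself. We now show that finitely many auxiliary fields cannot achieve this.

Consider a local, gauge-invariant and translation-invariant action that contains finitely many extra bosons and fermions, and reduces to the electric action when they are eliminated. We assume that the action and its supersymmetry variations can be expanded about the configuration in which all fields vanish, and that this configuration is a supersymmetric solution. The extra fields are auxiliary in the usual sense that their linearised kinetic operator has a local inverse.

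\emph{Suppose that $r$ real constant supersymmetries commute with translations and gauge transformations, and that their anticommutators are proportional to $\delta_{mn}D_t$ off shell, up to gauge transformations whose parameters vanish with the fields. Then $r\le8$.} In particular $\mathcal N=6$, which has $r=12$, is excluded.

Linearise the theory and restrict to spatially constant modes $\exp(-\ii\omega t)$. By invariance under constant gauge transformations, the bifundamental fields decouple from the others. All operators act complex-linearly on their finite-dimensional flavour spaces, $\mathcal V_B$ for bosons and $\mathcal V_F$ for fermions. The quadratic action defines Hermitian matrices $K_B(\omega)$ and $K_F(\omega)$. Let $n(\omega)$ be the number of positive eigenvalues of $K_F$.

Eliminating the auxiliary fermions shows that $K_F$ is congruent to $\omega\mathbf 1_8\oplus K_{\rm aux}(\omega)$. The second block is invertible for every real $\omega$, so its signature is constant. Hence
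\begin{equation}\label{jump}
n(1)-n(-1)=8 .
\end{equation}

The linearised supercharges are maps $q_m:\mathcal V_B\to\mathcal V_F$ and $\tilde q_m:\mathcal V_F\to\mathcal V_B$. The gauge transformations in their algebra drop out at linear order. After a common rescaling of the supercharges, closure and invariance of the action read
\begin{equation}
q_m\tilde q_n+q_n\tilde q_m=2\omega\delta_{mn},\qquad\tilde q_mq_n+\tilde q_nq_m=2\omega\delta_{mn},\qquad K_Fq_m=\beta\,\tilde q_m^\dagger K_B,
\end{equation}
where $\beta\neq0$ is a convention-dependent constant. Fix $\omega\neq0$. The last relation gives
\begin{equation}
K_Fq_m\tilde q_n=\beta\,\tilde q_m^\dagger K_B\tilde q_n .
\end{equation}
Setting $m=n$ shows that $\beta$ is real, and so $(K_Fq_m\tilde q_n)^\dagger=K_Fq_n\tilde q_m$.

The $r-1$ matrices $E_m=q_m\tilde q_r/\omega$, $m<r$, anticommute and square to $-1$. The previous identity gives $E_m^\dagger K_F=-K_FE_m$, and hence $E_m^\dagger K_FE_m=K_F$. The $E_m$ generate a finite group, so they also preserve a positive inner product. In an orthonormal basis for this product they commute with $K_F$. The positive eigenvectors of $K_F$ therefore span a module for the Clifford algebra with $r-1$ generators.

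It follows that $n(\omega)$ is a multiple of $2^{\lfloor(r-1)/2\rfloor}$ for both signs of $\omega$. By \eqref{jump} this number divides $8$, so $r\le8$.

This argument adapts the counting of Siegel and Ro\v cek \cite{SR}. Working with signatures avoids their assumption that auxiliary fermions come in pairs, which was questioned for one-dimensional systems in \cite{GR}. Related bounds for other multiplets, with bosonic auxiliary fields only, appear in \cite{HG}.

\section{Discussion and Future Directions}\label{sec:discussion}

\subsection*{Summary}

At fixed rank and level, ABJM has a Carroll limit for each subspace $W$ of diagonal matrices, and these exhaust the scalings \eqref{scaling}. All of them have infinite-dimensional superconformal Carroll symmetry, with the algebra \eqref{mainalg}. The symmetry enhancement found in \cite{BLMZ} therefore persists in the presence of gradients, Yukawa couplings and a potential. For the electric theory, super-BMS is a subalgebra of the much larger algebra \eqref{big}. That algebra closes off shell, although closure on $D_t$ cannot be arranged with finitely many auxiliary fields.

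\subsection*{Discussion}

We have not quantised these theories or compared an observable with the bulk. Radiation at null infinity carries a continuous range of frequencies. The modes \eqref{mass} provide such a range, while the electric theory does not. This makes $W\neq0$ a natural place to attempt a comparison with the correlators of \cite{LRY}, but it is not by itself evidence for a duality. The classical equations for $A_i$, $\chi$ and $\psi$ are linear once $\phi$ and the multipliers are given, which may help in quantising the theory and in looking for anomalies.

Two questions about the symmetry remain. The charge $Z[\ep]$ singles out the holomorphic supersymmetries, which are the ones that arise in supergravity, and we do not know whether it has a bulk meaning. We also do not know whether the bound $r\leq8$ is attained, or whether infinitely many auxiliary fields allow $r=12$.

\appendix

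\section{The Square of the Gradient Term}\label{app:identity}

Here we prove \eqref{bog} for an arbitrary bifundamental field $X$. Write $D=D_z$ and $\bar D=D_{\zb}$. We use
\begin{equation}
\begin{gathered}
\pb\ip{U}{U'}=\ip{DU}{U'}+\ip{U}{\bar DU'},\qquad\p\ip{U}{U'}=\ip{\bar DU}{U'}+\ip{U}{DU'},\\
|DX|^2+|\bar DX|^2=\tfrac12|D_iX|^2,\qquad[D,\bar D]X=\tfrac\ii2F_{12}\cdot X .
\end{gathered}
\end{equation}
Expand
\begin{equation}
|\Sigma^\p|^2=|2eDX+(\p e)X|^2+|2\tilde e\bar DX+(\pb\tilde e)X|^2
\end{equation}
using $\Gamma^{I\dagger}\Gamma^J=\delta^{IJ}+\Gamma^{IJ}$. Below, $\simeq$ denotes equality up to a total derivative.

\paragraph{Terms with $\delta^{IJ}$.}
These are
\begin{equation}
\begin{aligned}
&f_\ep|D_iX|^2+2\,\epb^I\p\ep^I\,\pb|X|^2+2\,\ep^I\pb\epb^I\,\p|X|^2+2|\p\ep|^2|X|^2\\
&\qquad\simeq f_\ep|D_iX|^2-2|X|^2\big(|\p\ep|^2+\epb^I\p\pb\ep^I+\ep^I\p\pb\epb^I\big)\\
&\qquad= f_\ep|D_iX|^2-(\p\pb f_\ep)|X|^2+2|\pb\ep|^2|X|^2 .
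\end{aligned}\label{deltaterms}
\end{equation}

\paragraph{Terms with $\Gamma^{IJ}$.}
The current in \eqref{Z} has components
\begin{equation}
j_z^{IJ}=\ip{X}{\Gamma^{IJ}DX}-\ip{\bar DX}{\Gamma^{IJ}X},\qquad j_{\zb}^{IJ}=\ip{X}{\Gamma^{IJ}\bar DX}-\ip{DX}{\Gamma^{IJ}X}.
\end{equation}
The terms with two derivatives on the parameters cancel between the two squares. The rest are
\begin{equation}\label{gammaterms}
4\,\epb^I\ep^J\big(\ip{DX}{\Gamma^{IJ}DX}-\ip{\bar DX}{\Gamma^{IJ}\bar DX}\big)-2\,\epb^I\p\ep^Jj_{\zb}^{IJ}+2\,(\pb\epb^I)\ep^Jj_z^{IJ}.
\end{equation}
Differentiating the current, and using the fact that $[D,\bar D]$ is Hermitian, gives
\begin{equation}
\pb j_z^{IJ}-\p j_{\zb}^{IJ}=2\big(\ip{DX}{\Gamma^{IJ}DX}-\ip{\bar DX}{\Gamma^{IJ}\bar DX}\big)-\ii\ip{X}{\Gamma^{IJ}F_{12}\cdot X}.
\end{equation}
Substitute this in \eqref{gammaterms} and integrate by parts. The terms with $\p\ep$ and $\pb\epb$ cancel, leaving
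\begin{equation}\label{last}
2\ii\,\epb^I\ep^J\ip{X}{\Gamma^{IJ}F_{12}\cdot X}-2\,\epb^I\pb\ep^Jj_z^{IJ}+2\,(\p\epb^I)\ep^Jj_{\zb}^{IJ}.
\end{equation}
The first term is $\sigma(\Lambda(X),F_{12})$. The other two are complex conjugates, because $j_i^{IJ}$ is real and antisymmetric in $I$ and $J$. Adding \eqref{deltaterms} and \eqref{last} gives \eqref{bog}.

\end{document}
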